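\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\FOR}{\mathsf{FOR}}
\newcommand{\MAT}{\mathsf{MAT}}
\newcommand{\inc}{\mathsf{inc}\,}
\newcommand{\dec}{\mathsf{dec}\,}
\newcommand{\zero}{\mathsf{zero}\,}
\newcommand{\out}{\mathsf{out}\,}
\newcommand{\move}{\mathsf{move}}

\title{Programmed Grammars with Unconditional Transfer Are Not Computationally Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A programmed grammar with unconditional transfer is a context-free grammar whose rules are chosen by a finite control that never learns whether a rule was applicable. Such grammars generate non-recursive languages, and it has been open whether they generate all recursively enumerable ones. We show that they do not. They cannot generate $\{(ba^n)^n \mid n\ge 1\}$, and they also miss a language of a matrix grammar without appearance checking. The same follows for $k$-limited ET0L systems. For the weaker model of forbidding (equivalently, ordered) grammars we also show that erasing rules cannot be eliminated.
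\end{abstract}

\section{Introduction}\label{sec-intro}

We study context-free grammars whose control can test for the absence of a nonterminal, but not for its presence. The main model of this kind is the \emph{programmed grammar with unconditional transfer}, which goes back to Rosenkrantz~\cite{Ros69}. In such a grammar a finite automaton prescribes the order of the rules. For instance, the regular expression
\[
 \bigl(\,(A\to BB)^*\;(A\to\bot)\;(B\to A)^*\;(B\to\bot)\,\bigr)^*\;(A\to a)^*
\]
describes the control of a grammar with start symbol~$A$ and terminal~$a$. When the control selects a rule, one occurrence of the left-hand side must be rewritten. If there is no occurrence, nothing happens. The control moves on in the same way in both cases. The nonterminal~$\bot$ has no rules, so $A\to\bot$ ruins the derivation unless $A$ is absent. Hence each round doubles the number of~$A$'s, and the grammar generates $\{a^{2^n}\mid n\ge0\}$.

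If the control may branch on whether a rule was applied, one obtains programmed grammars with appearance checking. These generate all recursively enumerable languages~\cite{Ros69,DP89}. The \emph{completeness problem} asks whether unconditional transfer already suffices. The known facts point in both directions. Emptiness is decidable (see~\cite{FS99}), which rules out an effective translation from Turing machines. On the other hand, these grammars generate non-recursive languages~\cite{Fer94}. Moreover, Fernau and Stephan~\cite{FS99} proved non-constructively that they do generate all recursively enumerable languages if rules are always applied to the leftmost occurrence. For the standard semantics~\cite{DP89}, in which any occurrence may be rewritten, the problem has to our knowledge remained open. The same question arises for W\"atjen's $k$-limited ET0L systems~\cite{Wat88}.

A more restricted model is the \emph{forbidding grammar}. It has no finite control, but each rule comes with a set of nonterminals whose presence blocks it. Forbidding grammars are equivalent to the ordered grammars of Fri\v{s}~\cite{Fri68}, see~\cite{DP89}. The \emph{erasing problem} asks whether rules of the form $A\to\eps$ add to their power. To our knowledge this has been open as well, see~\cite{MZ14} for a survey.

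Our starting point is the analysis of probabilistic Basic Parallel Processes by Bonnet, Kiefer and Lin~\cite{BKL14}. Their decidability proof rests on the observation that a configuration of independent processes can imitate a path of any larger configuration. Dickson's lemma then supplies two comparable configurations, and the smaller one is made to continue like the larger one. We apply this splicing to sentential forms of \emph{different} derivations. The obstacle is that under unconditional transfer a symbol cannot decline a rule, so it may derive something else in the smaller word than it did in the larger one. We show that for suitable words most symbols have a fate that does not depend on any choices.

In Section~\ref{sec-ut} we use this to answer the completeness problem negatively: the language $\{(ba^n)^n\mid n\ge1\}$ cannot be generated. In Section~\ref{sec-erasing} we adapt the lower-bound construction of~\cite{BKL14} to answer the erasing problem. Every primitive recursive language reduces to a forbidding language by padding, so erasing rules cannot be eliminated. Conversely, all forbidding languages are primitive recursive. Finally, in Section~\ref{sec-other} we draw consequences for matrix grammars, for $k$-limited ET0L systems, and for closure properties. Some routine proofs are deferred to the appendix.

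\paragraph{Related work.}
The closest earlier results on the completeness problem are those of Fernau~\cite{Fer94,Fer97} and of Fernau and Stephan~\cite{FS99}. Our theorem shows that the leftmost restriction in~\cite{FS99} is necessary. The connection with limited ET0L systems is due to Dassow~\cite{Das88}.

Van der Walt and Ewert~\cite{vdWE00} proved a shrinking lemma for forbidding grammars, which also compares sentential forms and discards part of a derivation. In a forbidding grammar the remaining symbols keep their derivations. This fails under unconditional transfer, see Example~\ref{ex-decoy}. The language $\{(ba^n)^n\mid n\ge1\}$ is a classical example of a language that is not indexed~\cite{Hay73,Gil96}. That result does not bear on our grammars, which generate even non-recursive languages. Exchanging subtrees of derivations, as we do in Section~\ref{sub-stable}, is a standard device, see e.g.~\cite{ORW85}.

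For \emph{permitting} grammars, whose rules require the presence of symbols, Zetzsche~\cite{Zet10} showed that erasing rules can be eliminated. Our answer for forbidding grammars is the opposite. It uses the producers, consumers and budgets of~\cite[Section~3.2]{BKL14}. Computing a fast-growing function and later inverting it, in order to detect errors of an unreliable counter machine, is a technique of Urquhart~\cite{Urq99} and Schnoebelen~\cite{Sch10}.

\section{Preliminaries}\label{sec-prelim}

The natural numbers $\N$ include~$0$, and $\eps$ is the empty word. For a word~$\alpha$, let $|\alpha|$ be its length and $|\alpha|_A$ the number of occurrences of the symbol~$A$. We write $\alpha\le\beta$ if $|\alpha|_A\le|\beta|_A$ for all~$A$, and $\alpha\equiv\beta$ if $\alpha\le\beta$ and $\beta\le\alpha$. A \emph{factor} is a contiguous subword. We use Dickson's lemma in the following form: every infinite sequence in~$\N^d$ has an infinite subsequence that is nondecreasing in each component.

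\paragraph{Controlled grammars.}
A \emph{controlled grammar}~$G$ consists of disjoint finite sets $\Gamma$ of \emph{nonterminals} and $\Sigma$ of \emph{terminals}, a start symbol $S\in\Gamma$, and a finite automaton, the \emph{control}. We set $V=\Gamma\cup\Sigma$. The edges of the control are labelled with \emph{rules} $A\to u$, where $A\in\Gamma$ and $u\in V^*$. A rule is \emph{erasing} if $u=\eps$. We often specify the control by a regular expression over rules. A \emph{path} is a sequence of consecutive edges. It is \emph{accepting} if it leads from an initial to a final state.

\paragraph{Runs and yields.}
Let $\pi$ be a path with $k$ edges. A \emph{run of $\alpha\in V^*$ along~$\pi$} is a sequence of words $\alpha=\alpha_0,\alpha_1,\dots,\alpha_k$ formed as follows. Let $A\to u$ be the $t$th rule of~$\pi$. If $A$ occurs in~$\alpha_{t-1}$, then $\alpha_t$ results from replacing one occurrence of~$A$ by~$u$, and the run records which one. Otherwise $\alpha_t=\alpha_{t-1}$. The \emph{yield} of a position of~$\alpha$ is the factor of~$\alpha_k$ that descends from it. In particular, a terminal yields itself.

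\paragraph{Unconditional transfer.}
The language $L(G)$ consists of the terminal words in which runs of~$S$ along accepting paths end. We write $\UT$ for the class of these languages. In the usual definition of programmed grammars with unconditional transfer~\cite{DP89}, each rule has a label and a set of successor labels, and derivations may start and stop at any label. This defines the same class. In one direction, the labels form a control. In the other, take the edges as labels, add a rule $S'\to SZ$ whose successors are the edges leaving initial states, and add a rule $Z\to\eps$ as a successor of itself and of the edges entering final states. Here $S'$ is the new start symbol and $Z$ is fresh.

\paragraph{Matrix languages.}
A run is \emph{strict} if every one of its steps rewrites a symbol. The \emph{strict language} of~$G$ is defined like $L(G)$, but with strict runs only. The strict languages form the class $\MAT$ of languages of matrix grammars, or equivalently programmed grammars, without appearance checking. This equivalence also holds for grammars without erasing rules~\cite{DP89}.

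\paragraph{Forbidding grammars.}
A \emph{forbidding grammar} has, instead of a control, a finite set of pairs $(A\to u,F)$ with $F\subseteq\Gamma$. Such a pair may rewrite an occurrence of~$A$ in any word that contains no symbol of~$F$. The language consists of the terminal words derivable from~$S$. We write $\FOR$ for the class of these languages. We have $\FOR\subseteq\UT$, since a control can repeatedly choose a pair, execute $B\to\bot$ for each $B\in F$, and then execute $A\to u$. Here and below, $\bot$ is a nonterminal without rules.

\section{The Completeness Problem for Unconditional Transfer}\label{sec-ut}

For $n\ge1$ let $w_n=(ba^n)^n$. We consider the languages
\[
 L_{=}=\{w_n\mid n\ge1\},\qquad
 L_{\le}=\{ba^{i_1}\cdots ba^{i_n}\mid n\ge1,\ 0\le i_1,\dots,i_n\le n\}.
\]
We have $L_=\subseteq L_\le$, and the following properties are immediate.
\begin{itemize}
\item[(P1)] If $h\in L_\le$ and $h\equiv w_n$, then $h=w_n$.
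\item[(P2)] If $h\in L_\le$ has a factor $a^k$, then $k\le|h|_b$.
\end{itemize}
Throughout this section we fix a controlled grammar~$G$ with $L(G)\subseteq L_\le$, and we let $v=|V|$. In Section~\ref{sub-stable} we analyse the derivations of a single word~$w_n$. In Section~\ref{sub-incomplete} we splice derivations of two such words.

\subsection{Stable Symbols}\label{sub-stable}

Part~(b) of the following proposition adapts the projection argument of~\cite[Section~3.1]{BKL14} to rules that cannot be declined.

\begin{proposition}\label{prop-project}
Let $\pi$ be a path and $\alpha,\beta\in V^*$.
\begin{itemize}
\item[(a)] If two runs of~$\alpha$ along~$\pi$ end in $\gamma$ and~$\gamma'$, then $\gamma\equiv\gamma'$.
\item[(b)] Let $\iota$ be a symbol-preserving injection from the positions of~$\alpha$ to the positions of~$\beta$. Then there are runs of~$\alpha$ and of~$\beta$ along~$\pi$ in which each position~$i$ of~$\alpha$ has the same yield as~$\iota(i)$.
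\end{itemize}
\end{proposition}
\begin{proof}
Part~(a) holds because the numbers of occurrences after a step depend only on those before the step.

For part~(b) we build both runs step by step, maintaining a symbol-preserving injection from the smaller word to the larger one. Let $A\to u$ be the next rule. If $A$ occurs in the smaller word, rewrite one occurrence and its image, and extend the injection to the two copies of~$u$. Otherwise leave the smaller word unchanged. If in this case $A$ occurs in the larger word, rewrite any occurrence; it lies outside the image. In the end $i$ and~$\iota(i)$ have the same derivation tree.
\qed
\end{proof}

In part~(b) we do not get to choose the run of~$\beta$, and this matters.

\begin{example}\label{ex-decoy}
Let $\pi$ consist of the rule $A\to\eps$ followed by the rule $A\to b$. There is a run of $AA$ along~$\pi$ in which the first position yields~$b$. But the only run of~$A$ along~$\pi$ ends in~$\eps$. The first $A$ survived only because the second one served as a decoy.
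\end{example}

We show that decoys are of little use for deriving~$w_n$. An \emph{$n$-snapshot} is a triple $(q,\alpha,\pi)$ such that
\begin{itemize}
\item some run of~$S$ along a path from an initial state to~$q$ ends in~$\alpha$,
\item $\pi$ is a path from~$q$ to a final state, and
\item some run of~$\alpha$ along~$\pi$ ends in~$w_n$.
\end{itemize}
By Proposition~\ref{prop-project}(a), every run of~$\alpha$ along~$\pi$ then ends in a word $h\equiv w_n$. Since $h\in L(G)\subseteq L_\le$, property~(P1) gives $h=w_n$. So \emph{all} runs of~$\alpha$ along~$\pi$ end in~$w_n$. We call them the runs of the snapshot.

Consider such a run, and a position of~$\alpha$ with yield~$u$. The \emph{remainder} of the position is the prefix of~$u$ of length $|u|\bmod(n+1)$. As a factor of~$w_n$ of length at most~$n$, it has the form $a^i$ or $a^iba^j$. In the second case the position is \emph{marked} in this run.

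A symbol that occurs in~$\alpha$ is \emph{stable} if all its occurrences have one and the same remainder in all runs of the snapshot. An \emph{anchor} is a position of~$\alpha$ whose symbol is stable and whose remainder contains~$b$. Thus anchors are marked in every run.

\begin{proposition}\label{prop-stable}
Let $(q,\alpha,\pi)$ be an $n$-snapshot.
\begin{itemize}
\item[(a)] In every run, at most $5v$ marked positions are not anchors.
\item[(b)] If there are more than $2v+1$ anchors, then there are two consecutive anchors between which only stable symbols occur. The remainders of the positions from the first of these anchors to the second concatenate to a word with the factor $ba^nb$.
\end{itemize}
\end{proposition}
\begin{proof}
View a run as a derivation forest in which each inner node records the step at which it is rewritten. A \emph{swap} takes two occurrences of the same symbol in one of the words of the run and exchanges the subtrees below them. The next lemma is proved in Appendix~\ref{app-ut}.

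\begin{lemma}\label{lem-swap}
A swap turns a run of~$\alpha$ along~$\pi$ into another such run, and it changes the yields of at most two positions of~$\alpha$. Any run of~$\alpha$ along~$\pi$ can be turned into any other by finitely many swaps.
\end{lemma}

We claim that the following holds in every run.
\begin{itemize}
\item[($*$)] If a marked position lies strictly between two occurrences of the same symbol in~$\alpha$, then these occurrences have the same remainder.
\end{itemize}
Let $u$ and~$u'$ be the yields of the two occurrences. Swapping them gives another run, which also ends in~$w_n$. So $w_n=x\,u\,y\,u'z=x\,u'y\,u\,z$, where $y$ contains a~$b$. The distance between any two $b$'s of~$w_n$ is a multiple of $n+1$. Hence $|u|$ and~$|u'|$ are congruent modulo $n+1$. Moreover, one of $u,u'$ is a prefix of the other. This proves~($*$).

For part~(a), suppose first that a symbol~$A$ has four marked occurrences $p_1<p_2<p_3<p_4$ in some run. By~($*$), every occurrence of~$A$ to the right of~$p_2$ has the same remainder as~$p_1$, and every occurrence to the left of~$p_3$ has the same remainder as~$p_4$. Since $p_4$ is to the right of~$p_2$, all occurrences of~$A$ have the same remainder in this run.

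Now suppose that $A$ has six marked occurrences in some run. Then all its occurrences have a common remainder~$r$, which contains~$b$. After one swap, at least four occurrences still have remainder~$r$. By the previous paragraph, all of them have. By induction and Lemma~\ref{lem-swap}, this holds in every run, so all occurrences of~$A$ are anchors. Therefore, in every run, each symbol has at most five marked occurrences that are not anchors.

For part~(b), let $A$ be a symbol with at least three occurrences, two of which have an anchor strictly between them. We show that $A$ is stable. This is clear if the anchor is itself an occurrence of~$A$. Otherwise ($*$) applies to any two occurrences on different sides of the anchor, so in each run all occurrences of~$A$ have a common remainder. A swap leaves the yield of at least one occurrence unchanged, and hence it preserves the common remainder. By Lemma~\ref{lem-swap}, $A$ is stable.

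Call the set of positions strictly between two consecutive anchors a \emph{gap}. We have shown that a symbol that is not stable occurs in at most two gaps. There are more than $2v$ gaps, so one of them contains only stable symbols. The remainders in this gap contain no~$b$, as its positions are not anchors.

Finally, each yield consists of its remainder and a word whose length is a multiple of $n+1$. Deleting a factor of such a length from a power of~$ba^n$ leaves a power of~$ba^n$. So the remainders of all positions of~$\alpha$ concatenate to a power of~$ba^n$. The two anchors around our gap contribute consecutive $b$'s of this word, and between these stands~$a^n$.
\qed
\end{proof}

\subsection{Incompleteness}\label{sub-incomplete}

We can now prove our main result.

\begin{theorem}\label{thm-main}
A language in $\UT$ that is contained in~$L_\le$ contains only finitely many of the words~$w_n$. In particular, neither $L_=$ nor $L_\le$ is in~$\UT$, and programmed grammars with unconditional transfer do not generate all recursively enumerable languages.
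\end{theorem}
\begin{proof}
Suppose that $w_n\in L(G)$ holds for all $n$ in an infinite set~$I$. Let $\ell\ge1$ bound the lengths of the right-hand sides of~$G$. We may assume that $n>14v+2\ell+2$ for all $n\in I$.

\smallskip\noindent\emph{Choosing the snapshots.}
For each $n\in I$ fix a run of~$S$ along an accepting path that ends in~$w_n$. Cutting it at any time gives an $n$-snapshot, together with a run of this snapshot. Count the positions that are marked in that run. At the start there are none, because $|w_n|$ is a multiple of $n+1$. At the end there are~$n$. A step increases the count by at most~$\ell$, because positions that are not rewritten keep their yields.

Let $(q_n,\alpha_n,\pi_n)$ be the snapshot at the first time at which at least $n/2$ positions are marked, and let $d_n$ be its number of anchors. By Proposition~\ref{prop-stable}(a),
\begin{equation}\label{eq-anchors}
 2v+1\;<\;n/2-5v\;\le\;d_n\;<\;n/2+\ell .
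\end{equation}

\smallskip\noindent\emph{Comparing two snapshots.}
By the pigeonhole principle we can shrink~$I$ to an infinite set on which the state~$q_n$, the set of stable symbols, and the set of symbols that occur at anchors do not depend on~$n$. The remainder of a stable symbol has the form $a^i$ or $a^iba^j$, and which form it has no longer depends on~$n$. By Dickson's lemma we can shrink~$I$ further, keeping it infinite, so that all these exponents $i,j$ and all numbers $|\alpha_n|_A$ are nondecreasing in~$n$.

Fix $n\in I$, and choose $m\in I$ with $m>n$ and $m/2-5v>|\alpha_n|$. Then
\begin{equation}\label{eq-m}
 d_m>|\alpha_n| \qquad\text{and}\qquad m\ge 2|\alpha_n|+1 .
\end{equation}

As $\alpha_n\le\alpha_m$, there is a symbol-preserving injection~$\iota$ from the positions of~$\alpha_n$ to those of~$\alpha_m$. Proposition~\ref{prop-project}(b) provides a run~$\rho$ of~$\alpha_m$ along~$\pi_m$ and a matching run of~$\alpha_n$ along~$\pi_m$. The latter ends in the word
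\[
 h=u_1u_2\cdots u_{|\alpha_n|},
\]
where $u_i$ is the yield of~$\iota(i)$ in~$\rho$. Since $\rho$ ends in~$w_m$, each~$u_i$ is a factor of~$w_m$. In particular, $h$ is a terminal word. As $q_n=q_m$, we have $h\in L(G)\subseteq L_\le$. We now show that $h$ violates~(P2).

\smallskip\noindent\emph{The word $h$ has fewer than $n$ letters~$b$.}
By~\eqref{eq-m}, some anchor of~$\alpha_m$ lies outside the image of~$\iota$. Its yield in~$\rho$ contains a~$b$, so $|h|_b<m$. By~(P2), $h$ has no factor~$a^m$. A factor of~$w_m$ with two $b$'s contains~$a^m$, so each~$u_i$ contains at most one~$b$. It follows that $|h|_b\le|\alpha_n|$. Using (P2) again, and~\eqref{eq-m}, we obtain
\[
 |u_i|\;\le\;2|\alpha_n|+1\;\le\;m .
\]
Hence each $u_i$ \emph{equals} the remainder of~$\iota(i)$ in~$\rho$.

So $|h|_b$ is the number of positions in the image of~$\iota$ that are marked in~$\rho$. Exactly $d_n$ positions of the image are anchors, because the same symbols occur at anchors in both snapshots. By Proposition~\ref{prop-stable}(a) for the $m$-snapshot, and by~\eqref{eq-anchors},
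\[
 |h|_b\;\le\;d_n+5v\;<\;n/2+\ell+5v\;<\;n .
\]

\smallskip\noindent\emph{The word $h$ has the factor~$a^n$.}
By~\eqref{eq-anchors} and Proposition~\ref{prop-stable}(b), $\alpha_n$ has a factor that consists of stable symbols whose remainders in the $n$-snapshot concatenate to a word containing $ba^nb$. These symbols are also stable in the $m$-snapshot. So for each position~$i$ of this factor, $u_i$ is the remainder of its symbol in the $m$-snapshot. This remainder has the same form as in the $n$-snapshot, with exponents that are at least as large. Hence $h$ contains $ba^kb$ for some $k\ge n$.

Thus $h$ has the factor $a^n$ although $|h|_b<n$. This contradicts~(P2).
\qed
\end{proof}

The freedom to rewrite any occurrence is what makes swaps possible. By~\cite{FS99}, the theorem is false without it.

\section{The Erasing Problem for Forbidding Grammars}\label{sec-erasing}

By Theorem~\ref{thm-main}, forbidding grammars miss some very simple languages. In Section~\ref{sub-lower} we show that with erasing rules they nevertheless generate languages of arbitrary primitive recursive complexity. In Section~\ref{sub-upper} we show that they go no further.

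\subsection{Lower Bound}\label{sub-lower}

\begin{theorem}\label{thm-lower}
For every primitive recursive language $M\subseteq\Delta^*$ with $a,b\notin\Delta$ there is a language $K\in\FOR$ such that for all $w\in\Delta^*$,
\[
 w\in M \quad\Longleftrightarrow\quad a^{|w|+3}\,w\,b^{|w|+3}\in K .
\]
Consequently, some forbidding languages are not context-sensitive, and erasing rules cannot be eliminated from forbidding or ordered grammars.
\end{theorem}
\begin{proof}
A \emph{counter program} is a finite automaton with one initial state whose edges are labelled with instructions $\inc x$, $\dec x$, $\zero x$ and $\out c$. They respectively increment the counter~$x$, decrement it, block unless it is~$0$, and output the letter~$c$. Counters range over~$\N$. An accepting run starts with all counters~$0$ and ends in a final state with all counters~$0$. In an \emph{exact} run, every $\dec x$ subtracts~$1$. In a \emph{weak} run, any $\dec x$ may instead be skipped.

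Define $f_0(s)=2s$ and $f_{k+1}(s)=f_k^s(1)$, where the exponent denotes iteration. Each~$f_k$ is increasing. The following two lemmas are proved in Appendix~\ref{app-erasing}.

\begin{lemma}\label{lem-weak}
For every counter program, the set of outputs of its accepting weak runs is in~$\FOR$.
\end{lemma}

\begin{lemma}\label{lem-prodcons}
For every $k$ there are subprograms $P_k(x)$ and $C_k(x)$ that use only $x$ and private counters, leave the private counters at~$0$, produce no output, and behave as follows when started with $x=s$.
\begin{itemize}
\item[(a)] Every weak run of $P_k(x)$ ends with $x\ge f_k(s)$, and one ends with $x=f_k(s)$.
\item[(b)] Every weak run of $C_k(x)$ ends with a value $x=s'$ such that $f_k(s')\ge s$. If $s=f_k(n)$, then one ends with $x=n$.
\end{itemize}
\end{lemma}

Since $M$ is primitive recursive, there is a counter program~$H$ whose accepting exact runs output precisely the words of~$M$, such that each $w\in M$ has a run in which the sum of the counters is bounded by a primitive recursive function of~$|w|$. Indeed, $H$ can guess and output~$w$ while storing its code in a counter, run a counter machine that decides~$M$~\cite{Min67}, and clear its counters. The Ackermann--P\'eter function satisfies $\mathrm{Ack}(k+2,n)=f_k(n+3)-3$, and every primitive recursive function is bounded by one of its rows. So for a suitable~$k$, the bound is at most $f_k(|w|+3)$ for all~$w$.

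Let $x$ be a fresh counter, which serves as a budget. Obtain $H'$ from~$H$ by replacing each $\inc z$ with $\dec x;\inc z$, replacing each $\dec z$ with $\dec z;\inc x$, and appending zero tests for all counters of~$H$. Let $K$ be the set of outputs of the accepting weak runs of
\[
 (\out a;\,\inc x)^*;\ \ P_k(x);\ \ H';\ \ C_k(x);\ \ (\dec x;\,\out b)^*;\ \ \zero x .
\]
By Lemma~\ref{lem-weak} we have $K\in\FOR$.

Let $w\in M$ and $n=|w|+3$. Then $P_k(x)$ can produce the budget $f_k(n)$. This suffices for $H'$ to output~$w$ without skipping a decrement, after which $x=f_k(n)$ holds again. Then $C_k(x)$ can restore the value~$n$. Hence $a^nwb^n\in K$.

Conversely, consider an accepting weak run with output $a^nwb^n$. When $H'$ starts, we have $x\ge f_k(n)$. A simulated instruction of~$H$ preserves the sum of $x$ and the counters of~$H$, unless its decrement is skipped, in which case the sum grows by~$1$. So $H'$ ends with a value $x=s\ge f_k(n)$, and $s>f_k(n)$ if a decrement in~$H'$ was skipped. Next, $C_k(x)$ ends with a value~$s'$ such that $f_k(s')\ge s$. The last loop is executed at least $s'$ times, so $n\ge s'$ and therefore $f_k(n)\ge s$. Hence no decrement in~$H'$ was skipped. So $w$ is the output of an accepting exact run of~$H$, that is, $w\in M$.

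For the last statement of the theorem, use the space hierarchy theorem to choose a primitive recursive language~$M$ that is not in nondeterministic linear space. Then $K$ is not in nondeterministic linear space either, so it is not context-sensitive. In contrast, a derivation without erasing rules can be guessed in linear space. The same applies to ordered grammars, which generate the class $\FOR$ when erasing rules are allowed~\cite{DP89}.
\qed
\end{proof}

\subsection{Primitive Recursive Upper Bound}\label{sub-upper}

Theorem~\ref{thm-lower} cannot be extended beyond the primitive recursive languages.

\begin{theorem}\label{thm-upper}
Every language in $\FOR$ is primitive recursive.
\end{theorem}
The proof combines the pruning argument of~\cite[Section~3.1]{BKL14} with a known quantitative form of Dickson's lemma, see Appendix~\ref{app-erasing}.

\section{Matrix Grammars and Limited ET0L Systems}\label{sec-other}

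We stated Theorem~\ref{thm-main} for subsets of~$L_\le$ because $L_\le$ can be generated without any test for absence. This yields further separations.

Recall that a \emph{$k$-limited ET0L system}~\cite{Wat88} has an alphabet, a subalphabet of terminals, a start word, and finitely many \emph{tables}. A table is a finite set of context-free rules with at least one rule for every symbol. In one step from a word~$\alpha$, a table is chosen, and for each symbol~$A$ exactly $\min(k,|\alpha|_A)$ occurrences of~$A$ are rewritten by rules of this table, all at the same time. The language consists of the derivable terminal words.

\begin{theorem}\label{thm-other}
\begin{itemize}
\item[(a)] The language $L_\le$ is generated by a matrix grammar without appearance checking and without erasing rules. Both $\UT$ and $\FOR$ are incomparable with $\MAT$.
\item[(b)] For no $k\ge1$ does a $k$-limited ET0L system generate $L_=$ or~$L_\le$.
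\item[(c)] The class $\UT$ is not closed under intersection with regular languages.
\end{itemize}
\end{theorem}
Each part follows from Theorem~\ref{thm-main} and a short construction, see Appendix~\ref{app-other}.

\section{Conclusions and Future Work}\label{sec-conclusion}

We have shown that programmed grammars with unconditional transfer, and hence $k$-limited ET0L systems, are not computationally complete. What limits them is not the complexity of a language: they generate non-recursive languages, yet they miss $\{(ba^n)^n\mid n\ge1\}$. For forbidding grammars we have shown that erasing rules raise the complexity from at most linear space to arbitrary primitive recursive levels. In particular, both $\UT$ and $\FOR$ are incomparable with the context-sensitive languages and with the matrix languages.

Our proof of Theorem~\ref{thm-main} relies on words that are determined within their language by their letter counts. We do not know a general shrinking lemma for~$\UT$ that avoids such an assumption, let alone a characterisation of the class. We also leave open whether $L_\le$ can be replaced by a language of a permitting grammar.

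\newpage
\appendix

\section{Proofs of Section~\ref{sec-ut}}\label{app-ut}

\begin{proof}[of Lemma~\ref{lem-swap}]
Suppose that two occurrences of the same symbol in the $t$th word of a run are swapped. The first $t$ steps are unchanged. Each later word is a rearrangement of the corresponding old word. Hence each later step rewrites an occurrence of the left-hand side of its rule if there is one, and does nothing otherwise. So the result is a run along~$\pi$. The derivation tree of a position of~$\alpha$ changes only if one of the two swapped occurrences descends from it.

Now let $\rho$ and~$\rho'$ be distinct runs of~$\alpha$ along~$\pi$, and let step $t+1$ be the first in which they differ. Then they rewrite different occurrences of the same symbol in their common $t$th word. Swapping these two occurrences in~$\rho$ gives a run that agrees with~$\rho'$ in the first $t+1$ steps. Repeating this leads to~$\rho'$.
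\qed
\end{proof}

\section{Proofs of Section~\ref{sec-erasing}}\label{app-erasing}

\begin{proof}[of Lemma~\ref{lem-weak}]
For each counter~$x$ we use two nonterminals $X$ and~$X'$. In addition there is a set~$D$ of \emph{control symbols}. It consists of the states of the program and of two symbols $e_1,e_2$ for each edge~$e$ labelled with a decrement. The start symbol is the initial state. An edge~$e$ from $p$ to~$q$ contributes the following pairs, depending on its label:
\[
\begin{array}{l@{\qquad}l}
 \inc x  & (p\to qX,\ \emptyset)\\[1mm]
 \zero x & (p\to q,\ \{X\})\\[1mm]
 \out c  & (p\to cq,\ \emptyset)\\[1mm]
 \dec x  & (p\to e_1,\ \emptyset),\quad (e_1\to e_2,\ \emptyset),\quad (e_2\to q,\ \{X'\}),\\[1mm]
         & (X\to X',\ \{X'\}\cup(D\setminus\{e_1\})),\quad (X'\to\eps,\ D\setminus\{e_2\}).
\end{array}
\]
For each final state~$q$ we add the pair $(q\to\eps,F)$, where $F$ contains the symbols $X$ and~$X'$ of all counters.

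A rule $q\to\eps$ can only be the last rule of a derivation. Until then, each sentential form consists of the output so far, exactly one control symbol, and counter symbols, in this order. While the control symbol is a state, no counter symbol can be rewritten. While it is~$e_1$, for an edge~$e$ labelled $\dec x$, at most one~$X$ can turn into~$X'$, and this $X'$ cannot yet be erased. While it is~$e_2$, no further~$X$ can be rewritten, and the~$X'$, if present, has to be erased. So traversing~$e$ removes one~$X$ or none. The second option is always available, and the first is available whenever an~$X$ is present. Taking the number of~$X$'s as the value of~$x$, the terminal derivations correspond to the accepting weak runs, with the same outputs.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem-prodcons}]
By induction on~$k$, the function $f_k$ is increasing and satisfies $f_k(s)>s$ for $s\ge1$. Let $\move(y,x)$ abbreviate $(\dec y;\inc x)^*;\zero y$. In a weak run it empties~$y$ and adds at least the former value of~$y$ to~$x$. In an exact run it adds exactly this value. With a fresh counter~$y$ in each line, define
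\begin{align*}
 P_0(x)     &= (\dec x;\,\inc y;\,\inc y)^*;\ \zero x;\ \move(y,x),\\
 C_0(x)     &= (\dec x;\,\dec x;\,\inc y)^*;\ \zero x;\ \move(y,x),\\
 P_{k+1}(x) &= \inc y;\ (\dec x;\,P_k(y))^*;\ \zero x;\ \move(y,x),\\
 C_{k+1}(x) &= (C_k(x);\,\inc y)^*;\ \dec x;\ \zero x;\ \move(y,x).
\end{align*}
All private counters end at~$0$. Consider a weak run that starts with $x=s$, and let $r$ be the number of iterations of the first loop.

In $P_0(x)$ the zero test forces $r\ge s$, so the result is at least~$2s$. In $C_0(x)$ it forces $2r\ge s$, and the result is at least~$r$.

In $P_{k+1}(x)$ we again have $r\ge s$. By induction the loop ends with $y\ge f_k^r(1)=f_{k+1}(r)\ge f_{k+1}(s)$.

In $C_{k+1}(x)$ let $s=s_0,s_1,\dots,s_r$ be the successive values of~$x$. By induction $f_k(s_{i+1})\ge s_i$ holds for all $i<r$, and the zero test forces $s_r\le1$. Hence $f_{k+1}(r)=f_k^r(1)\ge f_k^r(s_r)\ge s$. The result is at least~$r$.

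It remains to exhibit the runs that attain equality. In $P_k(x)$ take $r=s$, and in $C_k(x)$ with $s=f_k(n)$ take $r=n$. Skip no decrement, and use the corresponding runs of the subprograms, which exist by induction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-upper}]
We use the following result~\cite{FFSS11}. For fixed $d$ and~$\ell$ there is a primitive recursive function~$B$ with this property: if $z_0,\dots,z_k\in\N^d$, all entries of each~$z_t$ are at most $r+t\ell$, and there are no $t<t'$ with $z_t\le z_{t'}$, then $k\le B(r)$.

Fix a forbidding grammar whose right-hand sides have length at most~$\ell$, and let $\alpha_0,\dots,\alpha_k$ be a shortest derivation of a word~$w$. Define yields as for runs. The \emph{skeleton} of~$\alpha_t$ lists, from left to right, the symbol and the yield of every position whose yield is nonempty. There are at most $r=(2|V|)^{|w|}$ possible skeletons. Number them from~$1$, and let $\sigma_t\le r$ be the number of the skeleton of~$\alpha_t$. Let $y_t\in\N^\Gamma$ count the symbols at the other positions of~$\alpha_t$. Its entries are at most $1+t\ell$.

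Suppose that $\sigma_t=\sigma_{t'}$ and $y_t\le y_{t'}$ for some $t<t'$. Then the positions of~$\alpha_t$ can be mapped injectively to those of~$\alpha_{t'}$, preserving symbols and yields. Starting from~$\alpha_t$, replay those steps after time~$t'$ that rewrite descendants of the image. Every word in the replay is~$\le$ the corresponding word of the original derivation, so no step is blocked. The replay ends in~$w$, and we obtain a shorter derivation of~$w$. This is a contradiction.

So the vectors $z_t=(\sigma_t,\,r-\sigma_t,\,y_t)$ satisfy the hypothesis of the quoted result with $d=|\Gamma|+2$, and $k\le B(r)$. Membership of~$w$ can therefore be decided by enumerating all derivations up to this length.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec-other}}\label{app-other}

\begin{proof}[of Theorem~\ref{thm-other}]
(a) We use nonterminals $W_c$, $A_c$, $D_c$ (waiting, active, done) with a \emph{charge} $c\in\{0,1\}$, and the start symbol~$W_1$. With $c$ ranging over $\{0,1\}$ and $Z$ over $\{W,A,D\}$, define the following sets of rules:
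\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 \mathit{open}: W_c\to A_c & \mathit{use}: Z_1\to Z_0 & \mathit{emit}: A_c\to A_c\,a\\[1mm]
 \mathit{close}: A_c\to D_c & \mathit{load}: Z_0\to Z_1 & \mathit{end}: D_c\to b .
\end{array}
\]
The control is
\[
 (W_1\to W_1W_1)^*\;\bigl(\mathit{open}\;(\mathit{use}\;\mathit{emit})^*\;\mathit{close}\;\mathit{load}^*\bigr)^*\;\mathit{end}^* .
\]
Consider a strict run that ends in a terminal word. The first loop creates some number $n\ge1$ of nonterminals. Each of them is opened and closed exactly once and yields a word~$ba^i$. While it is active, every~$a$ that it emits uses up one of at most~$n$ charges, so $i\le n$. Conversely, all charges can be reloaded before the next nonterminal is opened, so each $i\le n$ is possible for each of them. Hence the strict language is~$L_\le$. No rule is erasing. By Theorem~\ref{thm-main}, $L_\le$ is in neither $\UT$ nor $\FOR$.

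For the other direction, the forbidding grammar with start symbol~$A$ and pairs
\begin{gather*}
 (A\to BB,\{C,D\}),\quad (B\to C,\{A\}),\quad (C\to A,\{B\}),\\
 (A\to D,\{B,C\}),\quad (D\to a,\{A\})
\end{gather*}
generates $\{a^{2^n}\mid n\ge0\}$. This language is not in $\MAT$, because every language in $\MAT$ over a one-letter alphabet is regular~\cite{HJ94}.

\medskip\noindent
(b) It suffices to show that every $k$-limited ET0L language is in $\UT$. This is known~\cite{Das88}, and we recall the construction. For each symbol~$A$ of the system take two nonterminals $\hat A$ and~$A'$. The control first derives the hatted copy of the start word. To simulate a step, it chooses a table. For each symbol~$A$ in turn, it executes $k$ rules of the form $\hat A\to u'$, where $A\to u$ is in the table and $u'$ is the primed copy of~$u$. This rewrites $k$ occurrences of~$\hat A$, or all of them if there are fewer. The control then executes any number of rules $A'\to\hat A$, followed by $A'\to\bot$ for every~$A$. After any number of simulated steps, it ends with a loop of rules $\hat c\to c$ for the terminals~$c$.

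\medskip\noindent
(c) We count rule applications, in the spirit of the simulations in~\cite{Fer94,FS99}. Let $G$ be the grammar from part~(a), and let $S',C,X,Y$ be fresh nonterminals and $\#$ a fresh terminal. The control of a new grammar~$G'$ starts with $S'\to W_1CY$. It then follows an accepting path of~$G$, executing $A\to uY$ and $C\to CX$ in place of each rule $A\to u$. It ends with
\[
 \bigl((X\to\eps)\,(Y\to\eps)\bigr)^*\;(X\to\bot)\;(Y\to\#)\;(C\to\eps).
\]
Suppose that the path of~$G$ has $k$ edges, of which $k'\le k$ rewrite a symbol. Before the final loop there are $k$ symbols~$X$ and $k'+1$ symbols~$Y$. To avoid~$\bot$, the loop must be executed $r\ge k$ times. So a~$Y$ survives, and $\#$ is produced, if and only if $r=k=k'$. Note that $k=k'$ means that the simulated run of~$G$ is strict.

Hence deleting $\#$ from the words of $L(G')\cap\{a,b\}^*\#\{a,b\}^*$ gives exactly~$L_\le$. The class $\UT$ is closed under deleting a terminal, since one can delete it from all right-hand sides. By Theorem~\ref{thm-main}, the intersection is not in~$\UT$.
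\qed
\end{proof}

\end{document}
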